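# Deleting blocks from exchangeable partitions: arbitrary weights and arbitrary remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnedin and Pitman characterised the two-parameter partition structures by regeneration under a one-parameter family of deletion rules. Gnedin, Haulk and Pitman allowed the remainder to have an arbitrary law, but only for size-biased deletion. We drop both restrictions. A block is deleted with probability proportional to an arbitrary positive weight, depending on its size and on the sample size, and the law of the remainder need only be determined by its size. We find all solutions in which at least four blocks can occur, and show that the classification fails with three blocks. When the remainders are sampling consistent, no such restriction is needed. In that case the weight $r^s$ has a nondegenerate solution only for $s=0,1,2$, and $s=2$ forces the remainder to be the Brownian bridge partition. We also extend the Gnedin–Pitman representation theorem to pairs of partition structures and to the deletion of several blocks.

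## 1. Setting and results

### Definitions

An exchangeable random partition of $[n]=\{1,\dots,n\}$ is described by a symmetric function $p(\lambda)$. This is the probability of one particular set partition with block sizes $\lambda=(\lambda_1,\dots,\lambda_k)$. We write $n=|\lambda|$, use $k$ for the number of parts, and set $p(\emptyset)=1$. A *sequence of laws* consists of one such law for each $n$. It is a *partition structure* if it satisfies the addition rule
$$p(\lambda)=\sum_{j=1}^k p(\lambda^{+j})+p(\lambda,1).\tag{1}$$
Here $\lambda^{+j}$ is $\lambda$ with its $j$th part increased by one. Similarly, $\lambda^{-j}$ is $\lambda$ with its $j$th part removed.

By Kingman's theorem [9, 1], every partition structure is a mixture of paintbox laws $p_s$, where $s$ ranges over
$$\mathcal S=\Big\{s_1\ge s_2\ge\dots\ge0:\ \sum s_i\le1\Big\}.$$
Under $p_s$ the balls independently choose atom $i$ with probability $s_i$, or become singletons ("dust") with the remaining probability. We write $\mathbf 1$ for the one-block structure, and $K=K(p)\le\infty$ for the supremum of the possible numbers of blocks.

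A *deletion rule* removes block $j$ with probability $d(\lambda,j)$, symmetrically in the labelling of the blocks. It *reduces* $p$ to a sequence of laws $p'$ if, for all $n$, given that $m$ balls remain, their partition has law $p'$ on $m$ balls. Equivalently, there is an array $c(r,m)\ge0$, $r\ge1$, $m\ge0$, with
$$p(\lambda)\,d(\lambda,j)=c(\lambda_j,n-\lambda_j)\,p'(\lambda^{-j}).\tag{2}$$
Indeed, $c(r,m)$ is the probability that the block deleted from $[r+m]$ is $[r]$. If $p'=p$, then $p$ is *regenerative* for $d$.

Weights $w(n,r)>0$, $1\le r<n$, define the *proportional rule*
$$d_w(\lambda,j)=\frac{w(n,\lambda_j)}{\sum_i w(n,\lambda_i)}\qquad(k\ge2).$$
We write $w\sim\tilde w$ if $w/\tilde w$ depends only on $n$. The rules studied in [5] have the weights
$$w_\tau(n,r)=\frac{(n-r)\tau+r(1-\tau)}n,\qquad 0\le\tau\le1.$$

Call $(\alpha,\theta,\beta)$ *admissible* if $\beta\ge0$, $\beta>\alpha$, $\theta+\alpha>0$, and $\theta/\alpha$ is an integer whenever $\alpha<0$. Put
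$$p_{\alpha,\theta,\beta}(\lambda)=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{D_n}\,g(\lambda),\qquad D_n=\prod_{i=1}^{n-1}(\theta+i\beta),\qquad g(r)=\prod_{i=1}^{r-1}(i\beta-\alpha),\tag{3}$$
where $g(\lambda)=\prod_j g(\lambda_j)$. This law is unchanged if the triple is multiplied by a positive constant. For $\beta=1$ it is the Ewens–Pitman structure $p_{\alpha,\theta}$ [10], and for $\beta=0$ it is sampling from finitely many equal atoms. Together these form the *extended two-parameter family*.

### Best previously known results

- Kingman [9] characterised $p_{0,\theta}$ by regeneration under size-biased deletion, which is the case $\tau=0$.
- Gnedin and Pitman [5, Theorem 2] proved that the nontrivial structures regenerative for $w_\tau$ are the $p_{\alpha,\theta}$ with $\alpha,\theta\ge0$ and $\alpha/(\alpha+\theta)=\tau$. They also represented every regenerative structure by a subordinator ([5, Theorem 3 and §5], [6]). See [3] for a survey.
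- Gnedin, Haulk and Pitman [4] treated size-biased deletion with arbitrary $p'$. They proved that if $p(2,2,1)>0$ and $p(n)\to0$, then $p$ is in the extended two-parameter family.
- For *ordered* partitions with deletion of an end block, Gnedin and Pitman [7] represented Markov composition structures by delayed subordinators.

Section 7 of [5] asks for the pairs of partition structures related by other deletion rules, and for an extension to the deletion of several blocks. To my knowledge these questions have remained open.

### New results

Call $p$ *degenerate* if $p(1,1,1)=0$ or $p(2,1)=0$. Then either there are at most two blocks, or $p$ is a mixture of $\mathbf 1$ and the all-singleton structure. Every rule reduces such a $p$, with a deterministic remainder.

For a random variable $X\in[0,1]$ and a partition structure $p'$, define the partition structure $X*p'$ as follows. Given $X$, each ball independently joins a special block with probability $X$. The other balls are partitioned according to $p'$.

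For admissible $(\alpha,\theta,\beta)$, consider two families of triples $(w,p,p')$.

**(I)** $w\sim w_\tau$ for some $\tau\in[0,1]$, $\;p=t\,p_{\alpha,\theta,\beta}+(1-t)\mathbf 1$ for some $t\in(0,1]$, and
$$p'(\mu)\ \propto\ \frac{\prod_{i=1}^{k}(\theta+i\alpha)}{1-\tau+k\tau}\,g(\mu).\tag{4}$$
Here $\mu$ has $k$ parts, and the constant depends only on $|\mu|$.

**(II)** $p'=p_{\alpha,\theta,\beta}$, $\;p=X*p'$ with $\mathbb P(X<1)>0$, and, with $m=n-r$,
$$w(n,r)\ \sim\ \frac{m\alpha+r\theta}{n}+\frac{D_n}{D_m\,g(r)}\cdot\frac{\mathbb E[X^r(1-X)^m]}{\mathbb E[(1-X)^n]}.\tag{5}$$

In (II) the right side of (5) is required to be positive. This is automatic if $\alpha,\theta\ge0$. For any admissible triple it holds when $X$ is supported sufficiently near $1$, because $D_n/(D_mg(r))\ge\theta+\beta>0$.

**Theorem 1.** *In (I) and (II), $d_w$ reduces $p$ to $p'$. Conversely, suppose a proportional rule $d_w$ reduces a nondegenerate partition structure $p$ to an arbitrary sequence of laws $p'$.*

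*(a) If $K(p)\ge4$, then (I) or (II) holds.*

*(b) If $p'$ is a partition structure, then (II) holds.*

*(c) If $w\sim w_\tau$, then (I) holds.*

*There is a solution with $K(p)=3$ that lies in neither family.*

The characterisation in [4] is the case $\tau=0$ of (c). Each part of the next corollary strengthens [5, Theorem 2]: the first frees the rule, and the second frees the remainder.

**Corollary 2.** *Let $p$ be nondegenerate.*

*(a) $p$ is regenerative for $d_w$ if and only if $p=p_{\alpha,\theta}$ with $\alpha,\theta\ge0$ and $w\sim w_{\alpha/(\alpha+\theta)}$.*

*(b) Let $0<\tau\le1$. The rule $d_{w_\tau}$ reduces $p$ to a partition structure $p'$ if and only if $p'=p_{\alpha,\theta}$ with $\alpha/(\alpha+\theta)=\tau$, and $p=tp'+(1-t)\mathbf 1$ for some $t\in(0,1]$.*

The weights that do not depend on $n$ can be listed. Write $(x)_r$ for the rising factorial.

**Theorem 3.** *Let $w(n,r)=w(r)$ with $w(1)=1$. Then $d_w$ reduces some nondegenerate partition structure to a partition structure if and only if*
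$$w(r)=\frac1{\alpha+\eta}\left(\alpha+\frac{(\eta)_r}{(1-\alpha)_{r-1}}\right)\quad\text{for some }0<\alpha<1,\ \eta\ge0.\tag{6}$$
*Unless $w(r)\equiv r$, the pairs are exactly $p'=p_{\alpha,\alpha}$ and $p=t(X*p')+(1-t)\mathbf 1$, where $0<t\le1$ and $X$ is $\mathrm{Beta}(\eta,\alpha)$, with $X=0$ if $\eta=0$.*

*The weight $r^s$, $s\in\mathbb R$, occurs exactly for $s\in\{0,1,2\}$. For $s=2$ necessarily $(\alpha,\eta)=(\frac12,\frac32)$, so $p'$ is the Brownian bridge partition $p_{1/2,1/2}$.*

Next we allow any deletion rule. For a fixed $p'$ and a real array $c$, put
$$(Tc)(\lambda)=\sum_j c(\lambda_j,n-\lambda_j)\,p'(\lambda^{-j}).$$
By (2), some rule reduces $p$ to $p'$ exactly when $p=Tc$ for some $c\ge0$.

**Theorem 4.** *Let $p,p'\ne\mathbf 1$ be partition structures. Then $T$ is injective, so a rule reducing $p$ to $p'$ is unique where $p>0$. Such a rule exists if and only if the following two conditions hold.*

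*(i) $p'=Tq$ for a real array $q$.*

*(ii) $p=X*p'$ for a random variable $X\in[0,1]$ such that*
$$c_X(r,m):=\mathbb E[X^r(1-X)^m]+q(r,m)\,\mathbb E[(1-X)^{r+m}]\ge0\quad\text{for all }r,m.\tag{7}$$

*In that case (2) holds with $c=c_X$. Moreover, there is a sequence $\Phi$, with $\Phi(0)=0$ and $\Phi(n)\ne0$ for $n\ge1$, such that*
$$q(r,m)=\frac1{\Phi(r+m)}\sum_{i=0}^r(-1)^{i+1}\binom ri\Phi(m+i).\tag{8}$$

If $p'$ is regenerative, then $q\ge0$ and every $X$ is allowed. In that case $\Phi$ is the Laplace exponent of [6], and (7) is the formula found in [7] for Markov compositions. Theorem 4 assumes neither a consistent ordering of the blocks nor regeneration of $p'$.

Finally, we delete several blocks. Let $\mathcal C$ be a class of integer partitions that contains $(1)$ and is closed under removal of a ball. An example is the class of partitions with at most $M$ parts. Call $p$ *$\mathcal C$-regenerative* if, for each $n$, one can delete a random nonempty set of blocks with shape in $\mathcal C$ so that, given the deleted shape, the remainder has law $p$. This is the "weak deletion property" of [5, §7].

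Let $\mathtt d\ge0$, and let $\nu$ be a measure on $(0,1]\times\mathcal S$ with $\mathtt d+\int x\,\nu(dx,ds)=1$. Build a partition of $\mathbb N$ in continuous time. Each unused ball becomes a singleton at rate $\mathtt d$. At each atom $(t,x,s)$ of a Poisson process with intensity $dt\,\nu(dx,ds)$, each unused ball is taken independently with probability $x$, and the balls taken are split into new blocks according to $p_s$.

**Theorem 5.** *A partition structure is $\mathcal C$-regenerative if and only if it arises from this construction with $p_s$ vanishing outside $\mathcal C$ for $\nu$-almost every $(x,s)$.*

For $M=1$ this is the subordinator representation of [5, 6].

I do not classify the exceptional three-block solutions with inconsistent remainders. Nor do I determine which sequences $\Phi$ in (8) give a nonnegative $p'$.

**Credit for methods.** The interchange argument in §3 adapts those of [9, 5]. The passage from a product form to (3) follows Kerov [8] and [5]. The new difficulty is that $\sum_jw(n,\lambda_j)$ is not a function of $(n,k)$, so $p$ itself has no product form. Sections 4 and 5 deal with this. Theorem 5 is parallel in spirit to Dong's work [2] on coalescents with simultaneous collisions.

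## 2. Proof of Theorem 4

For a constant $x\in[0,1]$,
$$(x*p')(\lambda)=(1-x)^np'(\lambda)+\sum_jx^{\lambda_j}(1-x)^{n-\lambda_j}p'(\lambda^{-j}).$$
These polynomials in $x$ satisfy (1), and $X*p'$ is their expectation at $x=X$.

**Injectivity.** Suppose $Tc=0$ on partitions of $n$, and write $c_r=c(r,n-r)$. The partition $(n)$ gives $c_n=0$. If $p'(1^m)>0$ for all $m$, then $1^n$ gives $c_1=0$, and then $(r,1^{n-r})$ gives $c_r=0$.

Otherwise the paintbox of $p'$ has no dust. Since $p'\neq\mathbf 1$, it has at least two atoms with positive probability. So $p'$ is positive on all partitions with at most two parts. Changing sign if necessary, assume $c_1\ge0$. If $c_r\ge0$ and $r\le n-2$, then $(1,r,n-r-1)$ gives $c_{n-r-1}\le0$, and $(r+1,n-r-1)$ gives $c_{r+1}\ge0$. Thus all $c_r\ge0$, and the two-part partitions force $c=0$.

**Sufficiency.** Under (i) we have $X*p'=Tc_X$, so (ii) provides a rule.

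**Necessity.** Let $p=Tc$ with $c\ge0$. Define a linear functional on polynomials of degree at most $n$ by
$$L_n[(1-x)^n]=0,\qquad L_n[x^r(1-x)^{n-r}]=c(r,n-r)\quad(1\le r\le n).$$
Then $L_n[(x*p')(\lambda)]=p(\lambda)$ for $|\lambda|=n$, and by (1) for all $|\lambda|\le n$. In particular $L_n[1]=1$. Also $L_n[x^r(1-x)^m]\ge0$ for $r+m\le n$, so $0\le L_n[x^r]\le1$.

Take a limit along a diagonal subsequence. By Hausdorff's moment theorem, the limit is expectation with respect to some $X\in[0,1]$. Hence $p=X*p'$. On partitions of $n$ this reads
$$Tc=\mathbb E[(1-X)^n]\,p'+Tb,\qquad b(r,m)=\mathbb E[X^r(1-X)^m].$$
Since $p\ne\mathbf 1$, we have $\mathbb E[(1-X)^n]>0$. So (i) holds with $q=(c-b)/\mathbb E[(1-X)^n]$, and $c=c_X$.

**Formula (8).** Define $N_n$ by $N_n[(1-x)^n]=-1$ and $N_n[x^r(1-x)^{n-r}]=q(r,n-r)$ for $1\le r\le n$. By (i) and (1), $N_n$ annihilates $1$ and the polynomials
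$$(x*p')(m)=x^m+p'(m)(1-x)^m,\qquad 2\le m\le n.$$
The $m$th of these has degree exactly $m$, since $p'(m)<1$. Hence $N_n[x]\ne0$, and the functionals $N_n/N_n[x]$ are restrictions of a single functional $N$. Put $\Phi(n)=-N[(1-x)^n]$, which equals $1/N_n[x]$ for $n\ge1$. Expanding $x^r$ in powers of $1-x$ gives (8). ∎

For $p'=p_{\alpha,\theta,\beta}$, condition (i) holds with $q(n,0)=p'(n)$ and
$$q(r,m)=\frac{g(r)D_m}{D_n}\cdot\frac{m\alpha+r\theta}{n},\qquad n=r+m,\ m\ge1\tag{9}$$
(compare [6]). This follows from (3) and the identity $\sum_j\big((n-\lambda_j)\alpha+\lambda_j\theta\big)/n=\theta+(k-1)\alpha$.

**Both families are solutions.** In (II), $c_X(r,m)/(D_mg(r))$ equals the right side of (5) up to a positive factor depending on $n$. So $c_X>0$. By (3), the rule $c_X(\lambda_j,n-\lambda_j)p'(\lambda^{-j})/p(\lambda)$ is $d_w$.

In (I), let $\mu$ have $k\ge1$ parts. The weights $w_\tau$ of the parts of $(r,\mu)$ sum to $1-\tau+k\tau$. So the left side of (2), for deletion of $r$, is $t\,g(r)w_\tau(n,r)/D_n$ times the right side of (4).

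## 3. Factorisation

In §§3–5, $p$ is nondegenerate and $d_w$ reduces $p$ to a sequence of laws $p'$. For $k\ge2$ put $F(\lambda)=p(\lambda)/\sum_jw(n,\lambda_j)$. This function is symmetric, and (2) says
$$F(r,\mu)=f(r,m)\,p'(\mu),\qquad m=|\mu|\ge1,\qquad f(r,m)=\frac{c(r,m)}{w(r+m,r)}.\tag{10}$$

**Support.** Suppose $p(2,2)=0$. Then the paintbox has at most one atom. Since $p(2,1)>0$, it has both an atom and dust with positive probability, so $p(2,1,1)>0$. By (10), $f(2,2)>0$ and $p'(2)>0$. Hence $p(2,2)>0$, a contradiction.

Thus the paintbox has two atoms with positive probability, and $p(r,m)>0$ for all $r,m\ge1$. So $f>0$. By (10), changing one part of $\lambda$ does not affect whether $p(\lambda)>0$. Therefore $p(\lambda)>0$ if and only if $k\le K$. Nondegeneracy gives $K\ge3$.

**Lemma 6.** *There are positive sequences $g,B,C$ with $g(1)=1$, and numbers $A_k$ that are positive for $2\le k\le K$ and zero for $k>K$, such that*
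$$F(\lambda)=C_nA_k\,g(\lambda),\qquad p'(\mu)=B_mA_{k+1}\,g(\mu),\qquad f(r,m)=\frac{C_{r+m}\,g(r)}{B_m}.\tag{11}$$
*In the second formula, $\mu$ has size $m$ and $k\ge1$ parts.*

*Proof.* Put $\varphi(s,t)=p'(s,t)/p'(s+t-1,1)$. Applying (10) twice gives
$$F(r,s,t)=\varphi(s,t)\,\varphi(r,s+t-1)\,F(r+s+t-2,1,1).$$
Symmetry in $r$ and $t$, at $t=2$, gives
$$\varphi(s,2)\varphi(r,s+1)=\varphi(r,s)\varphi(r+s-1,2).$$
Define $g(1)=1$ and $g(s+1)=g(s)/\varphi(s,2)$. Induction on $s$ gives $\varphi(r,s)=g(r)g(s)/g(r+s-1)$. Hence $F(r,s,t)=C_ng(r)g(s)g(t)$ for some constants $C_n>0$, $n\ge3$.

For $m\ge2$, taking $\mu=(m-1,1)$ in (10) gives the formula for $f$, with $B_m=p'(m-1,1)/g(m-1)$. So $H(\lambda)=F(\lambda)/(C_ng(\lambda))$ is unchanged when one part is changed, provided the other parts sum to at least $2$. Thus $H$ is a constant $A_k$ on partitions with $k\ge3$ parts. It is also a constant $A_2$ on two-part partitions other than $(1,1)$. Set $C_2=F(1,1)/A_2$ and $B_1=1/A_2$. All of (11) now follows from (10). ∎

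Put
$$u_n(r)=C_nw(n,r)>0,\qquad U_n(\lambda)=\sum_ju_n(\lambda_j),\qquad \gamma(r)=\frac{g(r+1)}{g(r)},\qquad h_k=\frac{A_{k+1}}{A_k}.$$
Write $\Delta v(r)=v(r+1)-v(r)$. For $k\ge2$ we have
$$p(\lambda)=A_k\,g(\lambda)\,U_n(\lambda).\tag{12}$$
For $|\lambda|=n$ and $2\le k\le K$, the addition rule becomes
$$U_n(\lambda)=\Big(h_k+\sum_j\gamma(\lambda_j)\Big)U_{n+1}(\lambda)+\sum_j\gamma(\lambda_j)\Delta u_{n+1}(\lambda_j)+h_ku_{n+1}(1).\tag{13}$$

## 4. The ratio $\gamma$ is affine

**Proposition 7.** *If $K\ge4$, then $\gamma$ is an affine function.*

*Proof.* Put $x_a=\Delta\gamma(a)$ and $y^n_a=\Delta u_n(a)$. Suppose that $x$ is not constant.

**Step 1: two identities.** Apply (13) to the four partitions
$$(a+\epsilon,\ b+1-\epsilon,\ a'+\epsilon',\ b'+1-\epsilon'),\qquad \epsilon,\epsilon'\in\{0,1\},$$
and take the mixed difference in $\epsilon,\epsilon'$. Every term that is a single sum over the parts cancels. We obtain, whenever $a+b+a'+b'=n-3$,
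$$(x_a-x_b)(y^n_{a'}-y^n_{b'})+(y^n_a-y^n_b)(x_{a'}-x_{b'})=0.\tag{14}$$

Next subtract (13) at $(a,b+1,t)$ from (13) at $(a+1,b,t)$, where $n=a+b+t+1$. With $y=y^{n+1}$ and $Z=U_{n+1}(a+1,b+1,t)>0$, this gives
$$\begin{aligned}y^n_a-y^n_b={}&(x_a-x_b)Z+(\gamma(t)+h_3)(y_a-y_b)\\&+\gamma(a+1)(y_{a+1}-y_b)+\gamma(b+1)(y_a-y_{b+1}).\end{aligned}\tag{15}$$

**Step 2: parallel chords.** Call $m\ge2$ *flat* if $x_a=x_b$ whenever $a+b=m$. If $m$ and $m+1$ are both flat, then $x_1=\dots=x_m$. So at least one of any two consecutive large integers is not flat.

We claim that there are numbers $s_n(m)$ with
$$y^n_a-y^n_b=s_n(a+b)\,(x_a-x_b)\qquad(a+b\le n-3).\tag{16}$$
Fix $m$, and fix real numbers $\ell_a$ with $\sum_{a<m}\ell_a(x_a-x_{m-a})=0$. It suffices to show that
$$S_n:=\sum_{a<m}\ell_a(y^n_a-y^n_{m-a})=0\qquad(n\ge m+3).$$
By (14), this holds whenever $n-3-m\ge2$ is not flat.

For $a+b=m$ and $t=n-m-1$, (12) gives
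$$A_3\,g(t)\,(y^n_a-y^n_b)=\frac{p(a+1,b,t)}{g(a+1)g(b)}-\frac{p(a,b+1,t)}{g(a)g(b+1)}.$$
For fixed $r,s$ and all $t\ge2$, the number $p(r,s,t)$ is the integral of $z^{t-1}$ against one finite measure on $(0,1]$. To see this, condition on the frequency $z$ of the third block in the paintbox. Hence
$$g(t)S_n=\int_{(0,1]}z^{t-1}\sigma(dz)\qquad(t\ge2)$$
for a finite signed measure $\sigma$. These integrals vanish on a set of $t$ with $\sum1/t=\infty$. By the Müntz–Szász theorem [11, Theorem 15.26], the corresponding powers span a dense subspace of the continuous functions on $[0,1]$ that vanish at $0$. So $\sigma=0$, which proves (16).

**Step 3: $x\ge0$.** Take $n=4a+5$, and use (14) with both pairs equal to $(a+1,a)$. Together with (16), this gives $y^n_{a+1}=y^n_a$. Hence, with $t=2a+3$,
$$\frac{\gamma(a+1)}{\gamma(a)}=\frac{p(a+2,a,t)}{p(a+1,a+1,t)}\ge1.$$
The inequality holds for every paintbox, because $s_i^{a+2}s_j^a+s_i^as_j^{a+2}\ge2(s_is_j)^{a+1}$ and dust can contribute only to the numerator.

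**Step 4: a determinant.** Fix $n$, and put $P_a=(x_a,y^n_a)\in\mathbb R^2$ and $E_a=P_{a+1}-P_a$. By (16), the chords $P_a-P_b$ with a given index sum $a+b\le n-3$ are parallel.

Comparing $P_{a+2}-P_{a-1}$ with $E_a$ gives $\det(E_{a-1},E_a)=\det(E_a,E_{a+1})$. So
$$\omega_n:=\det(E_a,E_{a+1})$$
does not depend on $a$, for $2a+1\le n-3$. We obtain a contradiction in each of two cases.

**Step 5: the case $\omega_n=0$ for all large $n$.** We first show that the points $P_a$, $a\le n/2-1$, are collinear. Otherwise let $i$ be least such that $P_1,\dots,P_{i+1}$ are not collinear. Then $P_1,\dots,P_i$ span a line $\Lambda$. The line $\Lambda'\ne\Lambda$ through $P_i$ and $P_{i+1}$ contains $P_{i+2}$, since $\omega_n=0$. Let $j<i$ be largest with $P_j\ne P_i$. The chord $P_{i+2}-P_j$ is parallel to $P_{i+1}-P_{j+1}=E_i$. So $P_j\in\Lambda\cap\Lambda'=\{P_i\}$, which is false.

Therefore, for large $n$, there is a slope $\sigma_n$ with
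$$y^n_a-y^n_b=\sigma_n(x_a-x_b)\qquad(a,b\le n/2-1).$$

Suppose there are arbitrarily large $m$ such that neither $m$ nor $m+1$ is flat. Then (14) gives $\sigma_{2m+3}=\sigma_{2m+4}=0$. Use (15) with $n=2m+3$ and a fixed pair with $x_a\ne x_b$. It gives $Z=0$, a contradiction.

Otherwise flat and non-flat integers eventually alternate. If $m$ and $m+2$ are flat, then $x_a=x_{a+2}$ for $a<m$. So $x$ has period $2$, and $x_1\ne x_2$. For large odd $n$, choose indices near $n/4$ in (14) with $a+b$ and $a'+b'$ odd. This gives $\sigma_n=0$. On the other hand, (15) with $(a,b)=(2,1)$ reads, for every large $n$,
$$\sigma_n=Z+(\gamma(t)+h_3)\,\sigma_{n+1}.$$
So $\sigma_{n+2}=0$ implies $\sigma_{n+1}>0$, and then $\sigma_n>0$. This is a contradiction.

**Step 6: the case $\omega_n\ne0$ for infinitely many $n$.** For such $n$, consecutive vectors $E_a$ are independent in the range of Step 4, and $E_a+E_{a+2}=\kappa_aE_{a+1}$ for some scalars $\kappa_a$. The chord
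$$P_{a+4}-P_a=\kappa_aE_{a+1}+\kappa_{a+1}E_{a+2}$$
is parallel to $E_{a+1}+E_{a+2}$ when $2a+4\le n-3$. So $\kappa_a=\kappa$ is constant on this range. Since $\Delta x\not\equiv0$, the first coordinates determine $\kappa$ once $n$ is large. Consequently $\Delta x$ satisfies
$$v_a+v_{a+2}=\kappa\,v_{a+1}\tag{17}$$
for all $a\ge1$.

Suppose $\kappa=-2$. Then $x_a=\xi_0+(-1)^a(\xi_1+\xi_2a)$, and $x\ge0$ forces $\xi_2=0$. So $x_3=x_1$, and (16) gives $P_3=P_1$. This contradicts $\omega_n\ne0$. Hence $\kappa\ne-2$.

Fix a large $n$ with $\omega_{n+1}\ne0$. Put $y=y^{n+1}$ and $\delta_b=y_{b+2}-y_b$ for $b\le n/3$. Then $\delta$ solves (17). It is not identically zero, because $\Delta y\not\equiv0$ and $\kappa\ne-2$. For $2\le b\le n/3$ we have $y_{b+3}-y_{b-1}=\kappa\delta_b$. By (17) and (16), each of $v=x,\ y^n,\ y$ satisfies
$$v_{b+2}-v_{b-1}=(\kappa+1)(v_{b+1}-v_b).$$

Take (15) for the pair $(b+2,b-1)$, and subtract $\kappa+1$ times (15) for the pair $(b+1,b)$. The two values of $Z$ differ by $\delta_b$. What remains is
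$$0=\delta_b\big[(\kappa+1)(x_{b+1}-x_b)+\kappa\gamma(b+3)+\gamma(b)-(\kappa+1)\gamma(b+2)\big].$$
That is,
$$\delta_b\rho_b=0,\qquad\text{where }\ \rho_b=\kappa x_{b+2}+\kappa x_{b+1}-(\kappa+2)x_b.$$
Extend $\delta$ to all $b$ by (17). The product $\delta_b\rho_b$ satisfies a linear recurrence with constant coefficients of order at most six. It therefore vanishes for all $b\ge2$.

If $\kappa=2$, then $\delta$ and $\Delta x$ are nonzero polynomials in $b$. So is $\rho_b=2\Delta x_{b+1}+4\Delta x_b$, a contradiction.

Otherwise write $\kappa=z+z^{-1}$ with $z\in\mathbb C\setminus\{\pm1\}$, so that $x_b=\xi_0+\xi_+z^b+\xi_-z^{-b}$. Then $\rho_b=(\kappa-2)\xi_0+\tilde\rho_b$, where
$$\tilde\rho_b=\xi_+R(z)z^b+\xi_-R(z^{-1})z^{-b},\qquad R(z)=\frac{(z^3-1)(z+1)}z.$$
If $z^3=1$, then $\tilde\rho=0$. If $z^3\ne1$, the exponential bases $z^{\pm1}$ of $\delta$ differ from the bases $1,z^{\pm2}$ of $\delta\tilde\rho$. In both cases $\delta\rho=0$ forces $\xi_0=0$.

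So $x$ is a nonzero, nonnegative solution of (17). If $\kappa<2$, it would be concave, hence nondecreasing, with second differences eventually below a negative constant. That is impossible. So $\kappa>2$ and $z>0$. Then $\delta$ has at most one zero, so $\tilde\rho$ vanishes eventually. This gives $\xi_+=\xi_-=0$, the final contradiction. ∎

## 5. Completion of the proof of Theorem 1

In this section, whenever $\gamma$ is affine we write $\gamma(r)=\beta r-\alpha$. Positivity gives $\beta\ge0$ and $\beta>\alpha$, and $g$ is then as in (3). Put $e_k=h_k-\alpha k$ for $2\le k\le K$.

**Lemma 8.** *Fix $n$ and a function $v$ on $\{1,\dots,n-1\}$.*

*(a) Let $3\le k\le n$. If $\sum_jv(\lambda_j)$ is constant on partitions of $n$ with $k$ parts, then $v$ is affine on $\{1,\dots,n-k+1\}$.*

*(b) If $\sum_jv(\lambda_j)=0$ on all partitions of $n$ with two or three parts, then $v=0$.*

*Proof.* For (a), compare $(r+1,1,\mu)$ with $(r,2,\mu)$. Part (b) is immediate for $n\le3$. For $n\ge4$, (a) gives $v(r)=a+br$ for $r\le n-2$, with $3a+bn=0$. The partition $(2,n-2)$ gives $2a+bn=0$, so $a=b=0$. Finally $(1,n-1)$ gives $v(n-1)=0$. ∎

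**Lemma 9.** *If $\gamma$ is affine and $e_k$ does not depend on $k$, then (II) holds.*

*Proof.* Write $e_k=\theta-\alpha$. Then $h_{k+1}=\theta+k\alpha$ for $1\le k\le K-1$. These numbers are positive, except that $h_K=0$ when $K<\infty$. So the triple $(\alpha,\theta,\beta)$ is admissible.

By (11), $p'$ is proportional to $p_{\alpha,\theta,\beta}$ on each level. Hence the two are equal, and $B_m=1/(A_2D_m)$. Theorem 4 now gives $p=X*p'$ and $c=c_X$, with $q$ as in (9). By (10) and (11), $w(n,r)\sim c_X(r,m)/(D_mg(r))$, which is (5). ∎

**Lemma 10.** *Suppose $\gamma$ is affine, and $u_n(r)=C_n'w_\tau(n,r)$ for all $n\ge8$ and $r\le n-4$, with $C'_n>0$. Then (I) holds.*

*Proof.* Call $\lambda$ *interior* if $n\ge8$ and $\max\lambda\le n-4$. Adding a ball preserves this property. Put $\hat A_k=A_k(1-\tau+(k-1)\tau)$. On interior partitions $p(\lambda)=C'_n\hat A_kg(\lambda)$, so (1) gives
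$$C'_n/C'_{n+1}=\beta n-\alpha k+\hat A_{k+1}/\hat A_k.$$
Each $k$ with $2\le k\le K$ occurs for all large $n$, and $k=2$ occurs for all $n\ge8$. Hence, for some $\theta$,
$$\hat A_{k+1}/\hat A_k=\theta+k\alpha\quad(2\le k\le K),\qquad C'_n/C'_{n+1}=\theta+n\beta\quad(n\ge8).$$
Since $K\ge3$, we have $\theta+2\alpha>0$, and so $\theta+n\beta>0$ for $n\ge2$. Define $C'_n$ for $2\le n<8$ by the same recursion. Then $\hat p(\lambda)=C'_n\hat A_kg(\lambda)$ satisfies (1) for all $k\ge2$.

We show that $p=\hat p$ for $k\ge2$. Fix a set partition of shape $\lambda$ with $2\le k\le K$. Both $p(\lambda)$ and $\hat p(\lambda)$ are sums over its extensions to $[N]$, and the interior terms agree. It suffices to show that the remaining terms have total tending to $0$ as $N\to\infty$.

For $p$, this holds because a paintbox partition with at least two blocks almost surely has no cofinite block. For $\hat p$, the ratios of successive values define a Markov chain of extensions. In this chain, each of the first two blocks receives ball $N+1$ with conditional probability at least $\gamma(1)/(\theta+N\beta)$. These bounds have infinite sum, so both blocks grow without bound almost surely.

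Next, $\sum_rp(r,1)=\sum_r\big(p(r)-p(r+1)\big)\le1$, while
$$\frac{p(r+1,1)}{p(r,1)}=\frac{\gamma(r)}{\theta+(r+1)\beta}.$$
If $\theta\le-\alpha$, then $\gamma(r)p(r,1)$ is nondecreasing and the sum diverges. So $\theta+\alpha>0$. If $\alpha<0$, then $K<\infty$ and $\theta+K\alpha=0$. The triple is therefore admissible, and $p=t\,p_{\alpha,\theta,\beta}$ for $k\ge2$, with some $t>0$. Since $p_{\alpha,\theta,\beta}(n)\to0$, normalisation gives $t\le1$ and $p=t\,p_{\alpha,\theta,\beta}+(1-t)\mathbf 1$.

Finally, $p=\hat p$, (12) and Lemma 8(b) give $u_n=C'_nw_\tau(n,\cdot)$ for all $n\ge2$. So $w\sim w_\tau$, and (11) gives (4). ∎

**Proof of (b).** By (11), the addition rule for $p'$ reads
$$B_m/B_{m+1}=\sum_j\gamma(\mu_j)+h_{k+1}\qquad(1\le k\le K-1).$$
With $k=2$, we see that $\gamma(r)+\gamma(s)$ depends only on $r+s$. So $\gamma$ is affine. The same equation then shows that $e_{k+1}$ does not depend on $k$. Apply Lemma 9.

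**Proof of (c).** Here $U_n(\lambda)$, for $|\lambda|=n$, depends only on $n$ and $k$. So (1) and (12) with $k=2$ show again that $\gamma(r)+\gamma(s)$ depends only on $r+s$. Apply Lemma 10.

**Proof of (a).** By Proposition 7, $\gamma$ is affine. For $1\le r<n$ put
$$v_n(r)=u_n(r)-(\beta n+e_3)u_{n+1}(r)-\gamma(r)\Delta u_{n+1}(r)-\Big(\alpha+\frac{e_3r}n\Big)u_{n+1}(1).\tag{18}$$
For affine $\gamma$, equation (13) is equivalent to
$$\sum_jv_n(\lambda_j)=(e_k-e_3)\big(U_{n+1}(\lambda)+u_{n+1}(1)\big).\tag{19}$$
The last factor is positive. Let $n\ge4$. Taking $k=3$ and using Lemma 8(a), we find a number $\chi_n$ such that the left side equals $(k-3)\chi_n$ whenever $\max\lambda\le n-2$.

If $e_4=e_3$, then all $\chi_n$ vanish. So all $e_k$ are equal, and Lemma 9 gives (II).

Suppose $e_4\ne e_3$. Then $U_{n+1}$ is constant on four-part partitions of $n$. By Lemma 8(a),
$$u_{n+1}(r)=a_{n+1}+b_{n+1}\frac r{n+1}\qquad(r\le n-3)$$
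for some constants $a_{n+1},b_{n+1}$. For $n\ge6$, apply (19) to $(3,n-3)$ and to $(n-3,1,1,1)$:
$$(e_3-e_2)(3a_{n+1}+b_{n+1})=\chi_n=(e_4-e_3)(5a_{n+1}+b_{n+1}).$$
The numbers $3a_{n+1}+b_{n+1}$ and $5a_{n+1}+b_{n+1}$ are positive, and their ratio does not depend on $n$. So the vectors $(a_n,b_n)$, $n\ge7$, are positive multiples of one nonzero vector $(a,b)$.

Positivity of $a+br/n$ for $r\le n-4$ and all large $n$ gives $a\ge0$ and $a+b\ge0$. Therefore
$$a+\frac{br}n=(2a+b)\,w_\tau(n,r),\qquad\tau=\frac a{2a+b}\in[0,1].$$
Lemma 10 gives (I).

**A three-block solution outside (I) and (II).** Let $p$ be sampling from three equal atoms, so $p(\lambda)=6\cdot3^{-n}$ for $k=2,3$. Put
$$\psi(r)=3-2^{-r},\qquad w(n,r)=9(1-2^{-r})+3\cdot2^{-n}(2^r-1)+\frac{8r}n\,2^{-n}.$$
Then $w(n,0)=0$, and $w(n,r)>0$ for $r\ge1$. Expanding the product shows that, for nonnegative integers with $r+s+t=n$,
$$w(n,r)+w(n,s)+w(n,t)=\psi(r)\psi(s)\psi(t).$$
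So (2) holds with
$$p'(s,t)=\frac{B_{s+t}}{\psi(s)\psi(t)},\qquad p'(m)=\frac{B_m}{\psi(m)\psi(0)},$$
where the $B_m$ are normalising constants.

For large $n$ the function $w(n,\cdot)$ is not affine, so (I) fails. If $p'$ had the form (3), then $\psi(r)/\psi(r+1)$ would be affine in $r$. It is bounded and nonconstant, so (II) fails too. This completes the proof of Theorem 1. ∎

## 6. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** The "if" statements are instances of (I).

(a) By Theorem 1(b), $p=p'=p_{\alpha,\theta,\beta}$. Injectivity of $T$ gives $c=q$, so (5) holds with $X=0$. Positivity of $m\alpha+r\theta$ for all $m,r\ge1$ forces $\alpha,\theta\ge0$. Then $\beta>0$, and we may scale to $\beta=1$.

(b) By Theorem 1(c), (I) holds. The addition rule for (4) requires the quantity
$$(\theta+(k+1)\alpha)\frac{1-\tau+k\tau}{1+k\tau}-k\alpha=\theta+\alpha-\tau\,\frac{\theta+(k+1)\alpha}{1+k\tau}$$
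to be the same for $k=1$ and $k=2$. Since $\tau>0$, this means $\alpha=\tau(\alpha+\theta)$. Then $\beta>\alpha>0$, and after scaling to $\beta=1$, formula (4) gives $p'=p_{\alpha,\theta}$. ∎

**Proof of Theorem 3.** Suppose a pair exists. By the proof of Theorem 1(b), $\gamma$ is affine and $e_k=\theta-\alpha$ for all $k$. By (19) and Lemma 8(b), $v_n=0$. Substituting $u_n=C_nw$ in (18) gives
$$\zeta_nw(r)=(\beta r-\alpha)\Delta w(r)+\alpha+(\theta-\alpha)\frac rn\qquad(1\le r<n),$$
where $\zeta_n=C_n/C_{n+1}-\beta n-\theta+\alpha$. If $\theta\ne\alpha$, subtracting the equations for $n$ and $n+1$ gives $w(r)\equiv r$. This is (6) with $\eta=1-\alpha$.

Now let $\theta=\alpha$, so that $\beta>\alpha>0$. Replacing $g(r),A_k,C_n$ by $\beta^{1-r}g(r),\ \beta^{-k}A_k,\ \beta^nC_n$, we may assume $\beta=1$. Then $\zeta_n=\zeta$ is constant, and
$$(r-\alpha)\Delta w(r)=\zeta w(r)-\alpha.\tag{20}$$
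Put $\eta=\zeta-\alpha$, and let $z(r)$ denote the right side of (20).

If $\eta<0$, induction gives $w(r)\le1$ and $z(r)\le\max(\eta,-\alpha)<0$ for all $r$. Then (20) makes $w$ eventually negative. So $\eta\ge0$. From (20),
$$z(1)=\eta,\qquad z(r+1)=z(r)\,\frac{r+\eta}{r-\alpha}.$$
Thus $z(r)=(\eta)_r/(1-\alpha)_{r-1}$, which is (6). Also $C_n/C_{n+1}=n+\zeta$. By (12), $p$ is proportional for $k\ge2$ to
$$\frac{\alpha^{k-1}(k-1)!}{(\zeta)_n}\prod_j(1-\alpha)_{\lambda_j-1}\ \sum_j\zeta\,w(\lambda_j).\tag{21}$$

Conversely, let $w$ be given by (6), put $\zeta=\alpha+\eta$, and let $X$ be $\mathrm{Beta}(\eta,\alpha)$. For $p'=p_{\alpha,\alpha}$, formulas (7) and (9) give
$$c_X(r,m)=\frac{(\alpha)_m(1-\alpha)_{r-1}}{(\zeta)_{r+m}}\,\zeta\,w(r).$$
So $X*p'$ equals (21), and $d_w$ reduces it to $p'$. Since $(X*p')(n)\to0$, the nondegenerate partition structures proportional to it for $k\ge2$ are exactly the stated mixtures with $\mathbf 1$.

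Finally put $w(r)=r^s$ in (20). For large $r$ the left side is
$$s\,r^s+\Big[\tbinom s2-\alpha s\Big]r^{s-1}+\Big[\tbinom s3-\alpha\tbinom s2\Big]r^{s-2}+\cdots.$$
If $s\notin\{0,1,2\}$, both brackets must vanish. Then $\alpha=(s-1)/2=(s-2)/3$, so $\alpha=-1$, which is impossible. The values $s=0$ and $s=1$ correspond to $\eta=0$ and $\eta=1-\alpha$. For $s=2$, (20) reads $2r^2+(1-2\alpha)r=\zeta r^2$. This holds exactly when $\alpha=\frac12$ and $\zeta=2$. ∎

For example, up to mixing with $\mathbf 1$, the only nondegenerate structure that square-biased deletion reduces to a partition structure is
$$p(\lambda)=\frac{2^{2-k}(k-1)!}{(n+1)!}\ \prod_j\big(\tfrac12\big)_{\lambda_j-1}\ \sum_j\lambda_j^2.$$

## 7. Proof of Theorem 5

Encode $(\mathtt d,\nu)$ by a probability measure $\varrho$ on $[0,1]\times\mathcal S$ that has mass $\mathtt d$ on $\{x=0\}$ and equals $x\,\nu(dx,ds)$ elsewhere. For a nonempty partition $\mu$, put
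$$\phi(\mu;m)=\int x^{|\mu|-1}(1-x)^m\,p_s(\mu)\,\varrho(dx,ds),\qquad \Phi(n)=\sum_{i=0}^{n-1}\phi((1);i)\ge1.$$
In the construction, $\phi(\mu;m)$ is the rate at which $|\mu|$ given unused balls form a given partition of shape $\mu$, while $m$ other given balls stay unused. The first use of a ball of $[n]$ occurs at rate $\Phi(n)$.

**Sufficiency.** The construction gives an exchangeable partition of $\mathbb N$. After the first time a ball of $[n]$ is used, it starts afresh on the remaining balls. Deleting the blocks created at that time shows that its law $p$ is $\mathcal C$-regenerative. The same decomposition gives
$$\Phi(n)\,p(\lambda)=\sum_{\emptyset\ne J\subseteq[k]}\phi(\lambda_J;\,n-|\lambda_J|)\;p(\lambda_{[k]\setminus J}),\tag{22}$$
where $\lambda_J$ consists of the parts indexed by $J$. This recursion determines $p$.

**Necessity.** Let $p$ be $\mathcal C$-regenerative. Perform the deletion on $N$ balls, labelled uniformly at random. The deleted blocks form an exchangeable partition $\xi$ of a random nonempty set $B\subseteq[N]$. Given $\xi$, the remaining balls have partition law $p$.

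For $r=|\mu|$ and $r+m\le N$, let $\phi_N(\mu;m)$ be the conditional probability, given $1\in B$, that $B\cap[r+m]=[r]$ and that $\xi$ induces a given partition of shape $\mu$ on $[r]$. Put
$$\Phi_N(n)=\sum_{i<n}\phi_N((1);i)=\frac{\mathbb P(B\cap[n]\ne\emptyset)}{\mathbb P(1\in B)}.$$
By sampling consistency, the partition of $[n]\setminus B$ has law $p$ given $\xi$. Conditioning on the restriction of $\xi$ to $[n]$ therefore gives (22) with $\phi_N,\Phi_N$, for all $n\le N$. Since $\mathcal C$ is closed under removal of a ball, $\phi_N(\mu;m)=0$ for $\mu\notin\mathcal C$.

Let $R=|B|$, and let $S\in\mathcal S$ be the sequence of ranked block sizes of $\xi$ divided by $R$. Let $\varrho_N$ be the law of $(R/N,S)$ given $1\in B$. Given $R$, $S$ and $1\in B$, the event $B\cap[r+m]=[r]$ has probability
$$(R/N)^{r-1}(1-R/N)^m+O(1/N),$$
uniformly for fixed $r,m$. This probability is also at most $(R/N)^{r-1}$.

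On that event, the partition of $[r]$ is a sample without replacement from $\xi$. Its law differs from $p_S$ by at most $\binom r2/R$ in total variation. Since $\binom r2(R/N)^{r-1}/R\le\binom r2/N$, we obtain
$$\phi_N(\mu;m)=\int x^{r-1}(1-x)^m\,p_s(\mu)\,\varrho_N(dx,ds)+O(1/N).$$

The space $\mathcal S$ is compact under coordinatewise convergence, and $s\mapsto p_s(\mu)$ is continuous [1, Chapter 2]. So along a subsequence $\varrho_N$ converges weakly to some $\varrho$, and $\phi_N\to\phi$. Hence $p$ satisfies (22), and it is the law of the construction associated with $\varrho$.

For $\mu\notin\mathcal C$ we have $\phi(\mu;0)=0$. Thus $p_s(\mu)=0$ for $\nu$-almost every $(x,s)$. ∎
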